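# The pull-in range of charge-pump phase-locked loops

Claude

*Autonomous unpublished manuscript*

**Abstract.** A charge-pump phase-locked loop steers an oscillator towards a reference clock through a three-state switch with memory. Its pull-in range is the range of reference periods for which it locks from every initial state. For the standard second-order loop an upper bound was known, and its sharpness was open. Here we prove that the bound is exact whenever the damping factor is at least 1/4, allowing for cycle slipping and oscillator overload. It follows that the pull-in and hold-in ranges coincide if and only if the damping factor is at least $1/(2\sqrt3)$. A cycle of period four shows that 1/4 cannot be replaced by 1/5. We also prove that loops of every order with a passive RC filter have a nonempty pull-in range.

## 1 Introduction

Charge-pump phase-locked loops generate the clocks of most digital hardware. They are usually designed by replacing a train of current pulses with its average, following Gardner [5], who conjectured that practical loops respond much like their continuous counterparts. The averaged second-order loop locks from every initial state. The switched loop need not do so, even when its locked state is stable.

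Exact event-to-event models were derived by van Paemel [9] and completed by Kuznetsov et al. [8]. Local stability is treated in [4, 7], and large-signal oscillations in [6, 7]. Locking has also been certified numerically for particular designs [1, 2]. The hypothesis that local stability implies global locking is recorded in [8]. It was disproved by Kuznetsov, Matveev, Yuldashev and Yuldashev [7], who obtained an upper bound on the pull-in range from cycles of period three. They left open whether longer cycles restrict it further. We know of no previous general lower bound, not even one showing that the range is nonempty.

One of their cycles illustrates the difficulty. Let the reference period be 1. During a pulse, let the oscillator frequency ramp at rate $\pm25/8$ and carry an extra offset $\pm\alpha$, where $0<\alpha<5/8$. Start with frequency $5/4$ and aligned clocks.

- The oscillator finishes its cycle at $t=4/5$. A down pulse of length $1/5$ follows, and lowers the frequency to $5/8$.
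- An up pulse starts at $t=2$, lasts $1/5$, and restores the frequency $5/4$. The clocks are aligned again at $t=3$.

The two pulses advance the phase by $(15/16\mp\alpha)/5$, so $\alpha$ cancels over the cycle. This offset is the only source of damping. A proof of global locking must therefore handle motions on which the damping almost disappears, as well as the discontinuities caused by slipped cycles.

We show that, for damping factor at least 1/4, these cycles are the only obstruction within the hold-in range. This covers the usual design values, which lie around $1/2$ to $1$. Throughout we use the ideal model of [7, 8], with no dead zone, leakage or noise, and we put no restriction on the initial state.

Section 2 defines the model and treats filters of any order. Section 3 contains the main result and the cycle of period four, and Section 4 says what remains open. The longer proofs are in the appendices.

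## 2 The switched model

We write $x_+=\max(x,0)$ and $x_-=\max(-x,0)$, and $\{x\}$ for the fractional part.

### 2.1 The loop and its ranges

*Reference edges* occur at the multiples of $T>0$. *Oscillator edges* occur when the oscillator phase $\theta$ first reaches each integer. The detector has a state $s\in\{-1,0,1\}$. A reference edge replaces $s$ by $\min(s+1,1)$, an oscillator edge replaces it by $\max(s-1,-1)$, and simultaneous edges set $s=0$. An interval on which $s=1$ is an *up pulse*, and one on which $s=-1$ is a *down pulse*.

The current $Is$ drives a filter with impedance

$$Z(p)=R+\frac1{Cp}+\sum_{j=1}^n\frac{k_j}{p+\lambda_j},\qquad R\ge0,\quad C,k_j,\lambda_j>0. \tag{1}$$

This is Foster's form for a passive RC impedance that blocks direct current. We exclude the pure capacitor $R=n=0$. The second-order loop has $n=0$, and the usual third-order loop has $n=1$, $R=0$.

If $v_F$ is the filter voltage and $K$ the oscillator gain, then

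$$\dot\theta=(\omega_{\rm free}+Kv_F)_+ . \tag{2}$$

The positive part models *overload*, as in [8]: the oscillator stops when its nominal frequency is negative.

**Definition 1.** A solution *locks* if its pulse lengths tend to zero and the filter state tends to the rest state at which $\dot\theta=1/T$.

For the second-order loop, the natural frequency and damping factor are

$$\omega_n=\sqrt{KI/C},\qquad \zeta=\tfrac12R\sqrt{KIC}.$$

**Definition 2** ([7]). The *hold-in range* $(0,T_{\rm hold})$ is the largest interval of periods for which the locked state is asymptotically stable and has no overload nearby. The *pull-in range* $(0,T_{\rm pull})$ is the largest subinterval of this form on which every solution locks.

Theorems 1 and 2 of [7] state that

$$\omega_nT_{\rm hold}=\min\Big\{2,\frac1{2\zeta}\Big\},\qquad \omega_nT_{\rm pull}\le\min\Big\{\sqrt3,\frac1{2\zeta}\Big\}. \tag{3}$$

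### 2.2 The limit of a fast reference

Our first result shows that the averaged loop predicts global locking correctly when the switching is fast enough.

**Theorem 1 (Locking for filters of any order).** *For every filter (1) and all $K,I>0$ there is $T_0>0$ such that, if $0<T<T_0$, every solution locks. In particular, $T_{\rm pull}>0$ for every second-order loop.*

*Proof.* See Appendix A. ∎

## 3 The pull-in range of the second-order loop

### 3.1 Normalization and main theorem

Let $n=0$ and measure time in units of $T$. Let $w$ be the nominal oscillator frequency when $s=0$, which we call the *level*. Then

$$\dot w=bs,\qquad \dot\theta=(w+\alpha s)_+, \tag{4}$$

where

$$\sigma=\omega_nT,\qquad b=\sigma^2,\qquad \beta=b/2,\qquad \alpha=KIRT=2\zeta\sigma .$$

The parameters $\alpha,\beta$ are those of [7].

**Theorem 2 (Global locking).** *Suppose that*

$$0<\sigma\le\sqrt3,\qquad \sigma/2\le\alpha\le1. \tag{5}$$

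*Then every solution of (4) locks.*

*Proof.* See Appendix B. ∎

The inequality $\alpha\ge\sigma/2$ says that $\zeta\ge1/4$. Combining the theorem with (3) gives the following.

**Corollary 3.** *If $\zeta\ge1/4$, then*

$$T_{\rm pull}=\min\Big\{\sqrt{\frac{3C}{KI}},\ \frac1{KIR}\Big\}. \tag{6}$$

*For arbitrary $\zeta>0$, we have $T_{\rm pull}=T_{\rm hold}$ if and only if $\zeta\ge1/(2\sqrt3)$.*

### 3.2 A sketch of the dynamics

We record the state at oscillator edges, using a version of the maps in [8, 9]. There are infinitely many such edges, since otherwise $s=1$ eventually and $w\to\infty$.

An edge is *late* if it ends an up pulse, possibly of length zero. Its state is $(x,p)$, where $x$ is the level and $p\in[0,1)$ is the time since the last reference edge. Every other edge is *early*. Its state is $(Y,q)$, where $Y>0$ is the level and $q\in[0,1)$ is the time until the next reference edge. Put

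$$\delta(x,p)=1-x_+(1-p),$$

$$\Phi_\pm(x,\ell)=\int_0^\ell(x\pm\alpha+b\tau)_+\,d\tau=\frac{(x+b\ell\pm\alpha)_+^2-(x\pm\alpha)_+^2}{2b}.$$

Thus $\Phi_\pm(x,\ell)$ is the phase gained in an up or down pulse of length $\ell$ whose lowest level is $x$.

From a late edge $(x,p)$ there are two possible steps.

- **Rise**, if $\delta(x,p)\ge0$. The next edge is late, with state $(x+bP,\{P\})$, where $\Phi_+(x,P)=\delta(x,p)$.
- **Peak**, if $\delta(x,p)<0$. The next edge is early, with state $(x,q)$, where $q=1-p-1/x$. Here $\delta(x,p)=-xq$ and $\delta(x,q)=-xp$.

From an early edge $(Y,q)$, put $w=Y-bq$ and $y=\Phi_-(w,q)$. There are three possible steps.

- **Slip**, if $y\ge1$. The next edge is early, with state $(w+bq',q')$, where $\Phi_-(w,q')=y-1$ and $w+bq'\ge\alpha$.
- **Fall**, if $y<1<w_++y$. The next edge is early, with state $(w,q')$, where $q'>0$ and $\delta(w,q')=y$.
- **Trough**, if $y<1$ and $w_++y\le1$. The next edge is late, with state $(w+bP,\{P\})$, where $\Phi_+(w,P)=1-w_+-y$. We call $w$ the *trough level*.

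The proof uses the energy

$$E(x,p)=H(x)+bp\,\delta(x,p),\qquad H(x)=1-2x+x_+^2 , \tag{7}$$

for both kinds of edge. Near lock it reduces to a quadratic form, of the kind used for the local problem in [4, 7]. Its higher-order terms make it exactly constant on the period-three cycles.

Under (5), only a trough can increase $E$. We show that the step just before the trough dissipates enough to pay for the increase. For $b\le2$ this holds at every trough. For $b>2$ we prove it at troughs with $w\ge1/3$, and show separately that deeper troughs eventually stop occurring.

### 3.3 A cycle just below the threshold

The restriction on $\zeta$ cannot be relaxed by much.

**Proposition 4.** *There is a loop with $\zeta>1/5$ for which $\omega_nT_{\rm pull}<1.69$, so that (6) fails.*

*Proof.* Let $W=15/7$. For $X\in[1.77,1.775]$ put

$$b=\frac{15(23-7X)}{56},\qquad \alpha=\frac{3(X-1)(441X-505)}{56(X+15)},\qquad w=\frac{56\alpha-39}{49}.$$

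On this interval $b$ decreases and $\alpha$ increases. Evaluating at the ends gives $2.83<b<2.842$, $0.6778<\alpha<0.688$ and $-0.03<w<0$. Consider the sequence

$$\Big(W,\tfrac{W-X}b\Big)\xrightarrow{\rm peak}\Big(W,\tfrac{W-1}b\Big)\xrightarrow{\rm fall}\Big(1,\tfrac{1-w}b\Big)\xrightarrow{\rm trough}\Big(X,\tfrac{X-w}b\Big)\xrightarrow{\rm rise}\Big(W,\tfrac{W-X}b\Big).$$

All four times lie in $(0,1)$. The peak, fall and rise require, respectively,

$$b(W-1)=W(2W-X-1),\qquad 2(1-w)=(W-1)(W+1-2\alpha),$$

$$(W+\alpha)^2-(X+\alpha)^2=2b(1-X)+2X(X-w).$$

These hold identically by our choice of $b,\alpha,w$. The trough requires

$$(X+\alpha)^2-(w+\alpha)^2+(1-\alpha)^2-2b=0 .$$

The left side is $-0.019\ldots$ at $X=1.77$ and $0.037\ldots$ at $X=1.775$, so it has a zero between them. This gives a cycle with $\zeta=\alpha/(2\sqrt b)\in(0.201,0.205)$ and $\sigma<1.69$. ∎

## 4 Closing remarks

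Let $\zeta_*$ be the infimum of the numbers $z$ such that (6) holds for all $\zeta\ge z$. We have proved that $1/5<\zeta_*\le1/4$. The value of $\zeta_*$ remains open, as does the exact pull-in range for $\zeta<1/4$. The cycle in Proposition 4 passes through overload, so that counterexample depends on the convention (2). For loops of higher order, Theorem 1 shows that the range is nonempty but does not locate its end.

## Appendix A. Proof of Theorem 1: averaging gives locking for small $T$

We compare one switching cycle with one Euler step of the averaged system, a technique used for relay hysteresis in [3, Appendix A]. Here the error must be proportional to the state, and slipped cycles need a separate estimate.

In physical time the loop has the form

$$\dot\theta=(1/T+\nu)_+,\qquad \nu=as+\sum_{j=0}^nz_j,\qquad \dot z_j=-\lambda_jz_j+c_js,$$

where $\lambda_0=0$, $a=KIR$, $c_0=KI/C$ and $c_j=KIk_j$ for $j\ge1$. Define the phase error

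$$e=s+\{t/T\}-\{\theta\}\in(-2,2).$$

Then $s=-\lfloor\{t/T\}-e\rfloor$, so $s$ has the sign of $e$ whenever $s\ne0$.

Between jumps, $\dot e=1/T-\dot\theta$. The error jumps by $-1$ at a reference edge with $s=1$, and then lands in $e\ge0$. It jumps by $+1$ at an oscillator edge with $s=-1$, and then lands in $e\le0$. Apart from an initial transient, these jumps are preceded by a whole reference period with $s=1$, or a whole oscillator cycle with $s=-1$, respectively.

**An absorbing set independent of $T\le1$.** Eventually $|z_j|\le c_j/\lambda_j+1$ for $j\ge1$. Hence $|\nu-z_0|\le N$, with $N$ independent of $T$.

While $z_0>N+1$ we have $\dot e\le-1$ between jumps. After at most two time units, therefore, $e\le0$, $s\le0$ and $z_0$ is nonincreasing. If such an excursion lasted forever, it would contain infinitely many upward jumps of $e$. Each is preceded by an oscillator cycle with $s=-1$, whose duration is bounded below. This would force $z_0\to-\infty$.

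So each excursion ends, and later ones exceed $N+1$ by at most $2c_0$. While $z_0<-N-1$ we have $\dot e\ge1$, and the same argument applies.

Thus $\xi=(e,z_0,\dots,z_n)$ eventually satisfies $|\xi|,|\nu|\le L$, with $L$ independent of $T$ and of the initial state. For $T<1/L$ there is then no overload. The constants in $O(\cdot)$ below depend only on the filter, $K$ and $I$.

**The averaged system.** Replacing $s$ by $e$ gives the linear system $\dot\xi=A\xi$, namely

$$\dot e=-ae-\sum_j z_j,\qquad \dot z_j=-\lambda_jz_j+c_je .$$

The form $V_0=\frac12e^2+\sum z_j^2/(2c_j)$ has derivative $-ae^2-\sum\lambda_jz_j^2/c_j$. Since $a>0$ or $n\ge1$, this vanishes identically only on the zero solution. So $A$ is Hurwitz.

Choose a positive quadratic form $V_1$ with derivative $-|\xi|^2$ along this system. Put $V=V_0+\varepsilon V_1$, with $\varepsilon>0$ so small that $\varepsilon V_1\le1/8$ on $|\xi|\le L$. Write $\xi_k=\xi(kT)$ and $e_k=e(kT)$.

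**A period without a jump.** The function $-\lfloor x-e\rfloor$ is nondecreasing in $e$. Its mean over $x\in[0,1]$ is $e$, and the mean of its modulus is $|e|$. Over the period, it follows that $\int|s|\le2T\sup|e|$, and hence $\xi(t)-\xi_k=O(T|\xi_k|)$. Monotonicity then gives $\int s=Te_k+O(T^2|\xi_k|)$. Therefore

$$\xi_{k+1}=\xi_k+TA\xi_k+O(T^2|\xi_k|).$$

For small $T$ this implies $V(\xi_{k+1})\le V(\xi_k)-\frac12\varepsilon T|\xi_k|^2$.

**A period with a jump.** Before a downward jump, a reference period passes with no oscillator edge in its interior. So $\{\theta\}\ge1-LT$ just before the jump, and $e\in[1,1+LT]$. Similarly, $e\in[-1-LT,-1]$ just before an upward jump.

For small $T$ there is thus only one jump in the period, with $|e_k|=1+O(T)$ and $e_{k+1}=O(T)$. Each $z_j$ changes by $O(T)$. Hence $V$ drops by at least $1/2-1/8-O(T)\ge1/4$.

There are therefore finitely many jumps, and $\xi_k\to0$. The pulse lengths tend to zero because $\int|s|\le2T\sup|e|$ on each period. ∎

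## Appendix B. Proof of Theorem 2: the energy gives locking for $\zeta\ge1/4$

Assume (5), so that $b\le4\alpha^2$ and $\beta\le\sigma\alpha\le2\alpha$. The letter $\varepsilon$ denotes positive constants depending only on $\alpha$ and $b$.

For $x\ge0$ and $0\le p\le1$,

$$E=(x-1)^2-bp(1-p)(x-1)+bp^2\ge(1-\sigma/2)\big((x-1)^2+bp^2\big).$$

For $x<0$ we have $E\ge1-2x$. So bounded energy gives bounded levels, and $E\to0$ implies locking.

### B.1 The energy balance

**Lemma 5.**

1. *An up pulse starting at a level $x\ge0$ has length $P\le1/\sigma$. One starting at $x<0$ ends at a level at most $\sigma$.*
2. *Rises and peaks do not increase $E$. After a trough of level $w$, we have $E\le H(w)$.*
3. *A fall from $(Z,r)$ to $(Y,q)$ lowers $E$ by $b\Gamma$, where*
$$\Gamma=a(q+r)+\beta r^2(r-q),\qquad a=\int_0^r\min(\alpha,Y+b\tau)\,d\tau .$$
*If $Y>\alpha$, then $\Gamma\ge\alpha r^2$. If $Y\le\alpha$, then $\Gamma\ge\delta(Y,q)\,(0.57+1.5\sqrt q-q)$.*
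4. *A slip ending at $(Y,q)$ lowers $E$ by at least $b(1+5q)/4$.*

*Proof.* **Parts 1 and 2.** A peak preserves $p\,\delta(x,p)$, and hence $E$. Consider an up pulse from $x$ to $X=x+bP$.

If $x\ge0$, then $(\alpha+\beta P)P\le1$. This gives $\sigma P\le1$ and $\beta P\le\alpha$. Extend (7) to $p\ge1$ by the same formula. Then $E(X,\{P\})\le E(X,P)$, because $P\delta(X,P)\ge1$ when $P\ge1$. For a rise, and for a trough with $w=x$, substitution gives respectively

$$E(X,P)-E(x,p)=-bP\big[(\alpha+\beta P)p+(\alpha-\beta P)P\big],$$

$$E(X,P)-H(w)=-bP\big[y+(\alpha-\beta P)P\big].$$

Both are nonpositive.

If $x<0$, then $(X+\alpha)^2\le\alpha^2+2b\le(\sigma+\alpha)^2$, so $X\le\sigma$. Moreover

$$E(X,\{P\})-H(x)=X_+^2-2bP+b\{P\}\,\delta(X,\{P\}).$$

This is nonpositive if $X\le0$ or $P\ge1$. Otherwise it equals $X^2-bP(1+X-XP)$, with $X/b\le P\le1$. That expression is convex in $P$, and nonpositive at both ends because $X^2\le b$. Finally, $H(x)\le E(x,p)$.

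**Part 3.** Write $\delta=\delta(Y,q)=Yr+\beta r^2-a$. Since $Y-1=Yq-\delta$,

$$\frac{E(Z,r)-E(Y,q)}b=r(Y-1+Zr)-q\delta=(q+r)(Yr-\delta)+br^3=\Gamma .$$

If $Y>\alpha$, then $a=\alpha r$ and $\beta r(q-r)\le\beta q^2/4\le\alpha q$. So $\Gamma\ge\alpha r^2$.

If $Y\le\alpha$, then $\delta\ge q>0$. Put $r_0=(Z-\alpha)/b\le r$, so that $\delta=\beta r_0^2$ and $a\ge\alpha r_0$. Since $r_0\ge2q/3$, the function $r^2(r-q)$ increases for $r\ge r_0$. Hence

$$\Gamma\ge\delta\Big[\frac\alpha\beta\Big(1+\frac q{r_0}\Big)+r_0-q\Big]\ge\delta\Big[\frac1\sigma+2\sqrt{\frac q\sigma}-q\Big].$$

The stated bound follows from $\sigma\le\sqrt3$.

**Part 4.** Let the slip last a time $\ell\le1-q$. Put $x(\tau)=Y+b(\tau-q)$ on $[q,q+\ell]$, and $\bar\tau=q+\ell/2$. The drop in $E$ is

$$b\int_q^{q+\ell}\big[x-1+2\tau x-b\tau(1-\tau)\big]\,d\tau .$$

We have $\int x=1+\alpha\ell\ge1$. Since $x$ increases, $\int\tau x\ge\bar\tau$. Also $\int\tau(1-\tau)\le\ell\bar\tau(1-\bar\tau)\le\bar\tau/2$. The integral is therefore at least $1-\ell+\bar\tau/2\ge(1+5q)/4$. ∎

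### B.2 Deep troughs disappear when $b>2$

**Lemma 6.** *Let $b>2$. If a rise from $(x,p)$ with $x\ge0$ ends at level $X$, then $X\le1+\frac{13}{12}\sqrt{E(x,p)}$.*

*Proof.* Put $u=x-1$ and $M=x+\alpha+\beta P$. Then $MP=\delta(x,p)=xp-u$ and $E(x,p)\ge u^2$. Also

$$(X-1)^2-E(x,p)=bPJ,\qquad J=2u+bP-Mp .$$

Note that $M^2\ge4\alpha x\ge bx$.

Suppose $u\le0$. Then $M^2\ge\alpha M+xM+\beta(1-x)$. If $M<\beta$, this would give $M\ge1+\alpha>3/2\ge\beta$. Hence $2M\ge b$, and

$$MJ=u(2M-b)-p(M^2-bx)\le0 .$$

Suppose $u>0$, and put $z=x-\alpha$. Since $M^2-bx\ge z^2+4\alpha(1-\alpha)\ge z^2+\beta(1-\alpha)$,

$$xJ=uz-P(\beta u+M^2-bx)\le uz-Pz(z+\beta).$$

Maximizing over $P$, and using $\alpha/\beta\ge1/\sqrt3$, we get

$$bPJ\le\frac{\beta zu^2}{2(z+\alpha)(z+\beta)}\le\frac{u^2}{2\big(1+\sqrt{\alpha/\beta}\big)^2}\le\frac{u^2}6 .$$

The result follows because $7/6<(13/12)^2$. ∎

**Lemma 7.** *Let $b>2$. If a solution has infinitely many troughs, then all but finitely many have level $w>1/3$.*

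*Proof.* Consider a trough other than the first, starting from $(Y,q)$. Let $W^-$ and $W^+$ be the levels of the peaks before and after it. Put $\lambda=(b+w)/\sigma>0$.

*Upper bound for $W^+$.* If $w\ge0$, then

$$W^+\le1+\tfrac{13}{12}(1-w). \tag{8}$$

If the ascent contains a rise, apply Lemma 6 to the last one, using $E\le H(w)$. If it does not, $W^+$ is at most the level reached by a rise from $(w,0)$, and Lemma 6 again applies.

If $w<0$, we claim that

$$W^+\le\max\Big\{\tfrac{25}{12},\ \sigma\Big(\sqrt{\tfrac{25}4-2\max(\lambda,1)}-\tfrac12\Big)\Big\}. \tag{9}$$

If the last up pulse starts at a negative level, then $W^+\le\sigma$ and we are done. Otherwise it is a rise from some $(x,p)$ with $x\ge0$. Let $x'\ge w$ be the level at the start of the preceding up pulse.

- If $x'\ge0$, that pulse has length $p$, and $bp^2\le(\alpha+\beta p)p\le1-x'p$. Hence
$$E(x,p)=1-x'+x(x'+bp^2-1)\le1-x'\delta(x,p)\le1 .$$
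Lemma 6 gives $W^+\le25/12$.
- If $x'<0$, then $x=\sigma\eta$ with $0\le\eta\le1$, and $p\le(x-w)/b$. So $\delta=\delta(x,p)\le\min(1,\,1-\lambda\eta+\eta^2)$. Now $W^+=\sqrt{(x+\alpha)^2+2b\delta}-\alpha$ is nonincreasing in $\alpha$, so
$$W^+\le\sigma\Big(\sqrt{(\eta+\tfrac12)^2+2\delta}-\tfrac12\Big).$$
The radicand is at most $17/4$. By convexity in $\eta$, it is also at most $\max(9/4,\,25/4-2\lambda)$. Since $\lambda<\sqrt3$, this proves (9).

*Lower bound for $W^-$ when $w\le1/3$.* Here $\lambda<2$, and

$$Q:=2b\,\delta(Y,q)=2b-2(b+w)Y+2Y^2\ge b(2-\lambda^2/2)>0 .$$

The step before the trough is therefore a fall or a slip. In either case,

$$W^-\ge\alpha+\sqrt{(Y-\alpha)_+^2+Q}. \tag{10}$$

For fixed $Y$ and $b$, the right side is nondecreasing in $\alpha$ and concave in $w$.

For $w\le0$ we have $\lambda\le\sigma$, so (10) gives

$$W^-\ge\sigma\Big(\tfrac12+\sqrt{2-\lambda^2/2}\Big)\ge\frac{\sqrt b}2+\sqrt{2b-b^2/2}\ge2.09 .$$

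The last inequality holds at $b=2$ and $b=3$, and between them by concavity. For $1\le\lambda\le\sqrt3$ we also have

$$1+\sqrt{2-\lambda^2/2}-0.03\ \ge\ \frac{25/4-2\lambda}{3.4}+0.85\ \ge\ \sqrt{25/4-2\lambda}.$$

The first inequality compares a concave function with an affine one, and holds at both ends. The second is the arithmetic–geometric mean inequality. For $\lambda<1$, the lower bound on $W^-$ only improves. With (8) and (9), we obtain $W^+\le W^--0.006$ for $w\le0$.

At $w=1/3$, the right side of (10) is at least $1.73$ for every $Y$. To see this, replace $\alpha$ by $0.7$.

- For $Y\ge1$, using $b\le3$, the radicand is at least $3Y^2-\frac{121}{15}Y+6.49\ge1.067$.
- For $Y\le1$, using $b\ge2$, it is at least $2Y^2-\frac{14}3Y+4\ge\frac43$.

The right side of (8) equals $25/12$ at $w=0$ and $31/18$ at $w=1/3$. By concavity in $w$, we conclude that

$$W^+\le W^--0.006\quad\text{and}\quad W^-\ge1.73\qquad\text{whenever }w\le1/3 .$$

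Peak levels exceed 1, so some trough has $w>1/3$. By (8), the next peak is below $31/18<1.73$. The next trough then has $w>1/3$ too, and induction finishes the proof. ∎

### B.3 The energy across a trough

Consider a trough from $(Y,q)$, with level $w$ and up pulse of length $P$. Write $\delta=\delta(Y,q)$ and $X=w+bP$. Let $E_0$, $E_1$, $E_2$ be the energies at the edge before $(Y,q)$, at $(Y,q)$, and after the trough.

By Lemma 5, $E_2-E_1\le H(w)-E_1=b\Lambda$, where

$$\Lambda=q\delta+(b-2Y)q^2-w_-^2/b .$$

For every $\tau\ge0$,

$$w_-^2/b\ge2\tau(bq-Y)-b\tau^2 . \tag{11}$$

Taking $\tau=q^2$ gives

$$\Lambda\le q\delta+3q^2(1-q)^2. \tag{12}$$

When $w\ge0$ we can be more precise. Put

$$\rho=P-q,\qquad S=P+q,\qquad c=\int_0^q(\alpha-w-b\tau)_+\,d\tau .$$

The trough equation becomes

$$w(1+S)+\beta(P^2+q^2)+\alpha\rho+c=1. \tag{13}$$

We have $E(X,P)-E_1=b\rho\,[\,w-1+wS+b(P^2+Pq+q^2)\,]$ and $\delta=1-(w+bq)(1-q)$. Eliminating $w$ from these by (13) gives

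$$E_2-E_1\le bG,\qquad G=\rho(\beta S^2-\alpha\rho-c), \tag{14}$$

$$(1+S)\delta=\rho+(1-q)(\alpha\rho+\beta\rho^2+c)+(3-b)q+bq^3 . \tag{15}$$

If $Y>\alpha$, then $c\le\beta q^2$. So

$$G\le-\alpha\rho^2\qquad\text{when }w\ge0,\ Y>\alpha,\ \rho\le0 . \tag{16}$$

**Lemma 8.** *Suppose that $b\le2$ or $w\ge1/3$. According as the step before the trough is a slip, a peak, or a fall from $(Z,r)$, we have*

$$E_2\le E_0-b/16,\qquad E_2\le E_0,\qquad\text{or}\qquad E_2\le E_0-\varepsilon r^3 .$$

*Proof.* For a slip, (12) gives $\Lambda\le q+3/16$, and Lemma 5(4) applies. For a peak we have $\delta\le0$ and $E_0=E_1$. For a fall it suffices to show that $\Gamma-\Lambda\ge\varepsilon r^3$ or $\Gamma-G\ge\varepsilon r^3$. We distinguish three cases.

**Case 1: $Y\le\alpha$.** Here $\delta\ge q>0$, so the step is a fall. Use Lemma 5(3), (12) and $\sqrt q\ge q+q(1-q)/2$ to get

$$\Gamma-\Lambda\ge\delta\big[0.57+1.5\sqrt q-2q-3q(1-q)^2\big]\ge\delta\big[0.07+(1-q)(3q^2-\tfrac94q+\tfrac12)\big]\ge0.07\,\delta .$$

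Since $\alpha-Y\le\delta\le1$, we have $r\le\sqrt{\delta/\beta}+\delta/b$. Hence $\delta\ge\varepsilon r^2$.

**Case 2: $Y>\alpha\ge1/4$ and $b\le2$.** Note that $b\le2\sqrt2\,\alpha<3\alpha$. After a peak, $Y\ge1$ and so $\Lambda\le0$. After a fall, $\delta=(Y-\alpha+\beta r)r$, and therefore

$$F:=\Gamma-\Lambda=\alpha(2qr+r^2)+(2q-r)(Yq-\beta r^2)-bq^2+w_-^2/b .$$

*(a) $r\ge2q$.* Then $q\le1/2$ and $Y\le1/(1-q)\le2$, so $Yq(r-2q)\le r^2/4\le\alpha r^2$. Also $bq^2\le\frac32\alpha qr$. Thus

$$F\ge\tfrac12\alpha qr+\beta r^2(r-2q)\ge\varepsilon r^3 .$$

*(b) $q\le r<2q$, or $r<q$ and $\beta r>\alpha$.* Put $\mu=q-r/2$, and take $\tau=q\mu$ in (11). This gives

$$F\ge\alpha(2qr+r^2)-bB,\qquad B=r^2\mu+q^2(1-\mu)^2 .$$

In the first alternative $0<\mu\le1/2$, so convexity in $\mu$ gives $B\le\max(q^2,\ r^2/2+q^2/4)$. In the second, $r^2>1/2$, $r\mu\le q/2$ and $q(1-\mu)\le1/2$, so $B\le(qr+r^2)/2$. In both, $B\le(2qr+r^2)/3$. Hence $F\ge(\alpha-b/3)r^2$.

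*(c) $r<q$ and $\beta r\le\alpha$.* Now $Y(1-q+r)=1+\alpha r-\beta r^2\ge1$, so $Y\ge1+q-r$. Therefore

$$F\ge(2-b)q^2+(2\alpha-1)qr+r^2(\alpha-\beta r)+(q-r)\big[(2q-r)q-2\beta r^2\big].$$

The last term is at least $-(q-r)r^2\ge-qr/4$. So $F\ge(\frac34+\sigma-\sigma^2)qr\ge0.16\,r^2$.

**Case 3: $Y>\alpha$, and either $\alpha<1/4$ or $b>2$.** If $\alpha<1/4$, then $b<\alpha$ and so $w>0$. If $b>2$, then $w\ge1/3$ by hypothesis. Thus (13)–(16) apply.

For $\rho\le0$, the result follows from (16) and Lemma 5(3). So let $\rho>0$. By (15), $\delta>0$ and the step is a fall. Put $v=\sigma q$ and $\kappa=\max(1,4v)$. We will show that

$$v\le2/3,\qquad r\ge\kappa\rho . \tag{17}$$

This is enough. Indeed $\beta q\le v\alpha$, so

$$\Gamma\ge\alpha qr+\alpha(1-v)r^2+\beta r^3,\qquad G\le4v\alpha q\rho+\alpha(4v-1)\rho^2+\beta\rho^3 .$$

By (17), $(4v-1)\rho^2\le(\kappa-1)r^2/\kappa^2\le r^2/4$. Hence $\Gamma-G\ge\alpha r^2/12$.

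*Proof of (17) for $\alpha<1/4$.* Here $v<\sigma<1/2$. Since $1-Y\le\delta=(Y-\alpha+\beta r)r\le Y$, we have $Y\ge1/2$. From (13),

$$\delta-\Phi_-(Y,P)=\alpha(\rho+P)+c+q\big[2Y-b(1+P+q/2)\big].$$

This is nonnegative, because $b(1+P+q/2)\le\frac32b+\sigma<1$. Since $\delta=\Phi_-(Y,r)$, we get $r\ge P\ge\rho$. Finally, $4v\rho=4\sigma q\rho\le\sigma P^2\le P$.

*Proof of (17) for $b>2$.* From $(\frac13+\frac\sigma2+\beta P)P\le\frac23$ and $\sigma\le2$ we get $\sigma P\le2/3$. Thus $v<2/3$ and $\sigma\rho\le2/3-v$.

Next, $(X+\alpha)^2\le(w+\alpha)^2+2b(1-w)$, and the right side decreases in $w$ on $[1/3,1]$. Applying the preceding bound on pulse lengths at $w=1/3$ gives $X\le1/3+2\sigma/3$.

We must show that $\delta\ge\Phi_-(Y,\kappa\rho)=\kappa\rho m$, where $m=X-\alpha+\beta(\kappa-2)\rho$. We have $m\le\frac13+\frac\sigma6$ if $v\le1/2$. Since $(4v-2)(\frac23-v)\le\frac1{36}$, we have $m\le\frac13+\frac{13\sigma}{72}$ in general. Also $S\le(v+\frac23)/\sigma$. The resulting bounds on $m(1+S)$ are convex in $\sigma$, and evaluation at $\sigma=\sqrt2$ and $\sigma=\sqrt3$ gives

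$$m(1+S)\le1.05\quad(v\le\tfrac12),\qquad m(1+S)\le1.15\quad(v<\tfrac23).$$

On the other hand, (15) gives

$$\frac{(1+S)\delta}\rho\ge D:=1+\frac{\sigma-v}2+\frac{v(3-\sigma^2+v^2)}{2/3-v}.$$

It remains to check that $D\ge\kappa m(1+S)$. For $v\le1/4$ we have $\kappa=1$ and $D>1.05$.

For $v\ge1/4$, $D$ decreases in $\sigma$ on $[\sqrt2,\sqrt3]$. So $D\ge1.866-v/2+f(v)$, where $f(v)=v^3/(\frac23-v)$ is convex. Its tangents at $v=4/9$ and $v=1/2$ give

$$f(v)\ge\tfrac{40}9v-\tfrac{128}{81},\qquad f(v)\ge9v-\tfrac{15}4 .$$

The first yields $D\ge4.2v$ on $[\frac14,\frac12]$. The second yields $D\ge4.6v$ on $[\frac12,\frac23)$. This proves (17). ∎

### B.4 Convergence

Suppose first that there are finitely many troughs. Then eventually all edges are late, or all are early.

- If all are late, the level is nondecreasing, and it is bounded by Lemma 5.
- If all are early, the level is nonincreasing, and it is positive at the edges.

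In both cases the total length of the pulses is finite. So pulse lengths tend to zero, slips cease, and the step equations give $\delta\to0$. The level therefore tends to 1, and the solution locks.

Suppose now that there are infinitely many troughs. By Lemma 7, Lemma 8 applies to all but finitely many of them. Let $E^{(k)}$ be the energy just after the $k$-th trough. By Lemma 5, no energy from there until the next trough exceeds $E^{(k)}$. By Lemma 8, $E^{(k)}$ is eventually nonincreasing, and so it converges. In particular, the levels are bounded.

Lemma 8 also shows that only finitely many troughs are preceded by a slip, and that $r\to0$ along those preceded by a fall. After a fall $\delta\le(Y+\beta)r$, and after a peak $\delta\le0$. Hence $\limsup\delta\le0$ along the troughs. Since $w\le0$ implies $\delta\ge1-b/4\ge1/4$, eventually $w>0$.

We claim that $q\to0$ along the troughs. Otherwise $q\ge q_0>0$ on a subsequence. There $\delta<q$ eventually, which means $Y>1\ge\alpha$. By (15),

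$$3q^3\le(1+S)\delta+2\rho_- .$$

Since $S$ is bounded, $\rho\le-q_0^3$ eventually. By (14) and (16), $E^{(k)}$ then drops infinitely often by at least $b\alpha q_0^6$, which is impossible.

Finally, $0\le1-w=\delta+(b-Y)q$, so $w\to1$ along the troughs. By Lemma 5(2), $E^{(k)}\le(1-w)^2\to0$. Thus $E\to0$ along all edges, and the solution locks. ∎
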